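\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{harvard}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title[Absence of current reversal]{Absence of current reversal in randomly flashing ratchets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A motor protein is commonly modelled by a Brownian particle which switches at random between free diffusion and diffusion in a periodic potential. The direction of the resulting transport has been established in limiting regimes and in explicit examples; in general, it may flip when the temperature or the transition rates are varied. We find a geometric condition which fixes the direction for all values of the parameters: one slope of the potential well should be at least as steep as the other at every height, and the force along the gentler slope should be concave. Nothing else is required of the steep slope, and the rates may vary on it subject to one-sided bounds. For a given ratio of the attachment rate to the free diffusivity, concavity can be relaxed to a linear differential inequality for the force. We prove that this inequality is necessary and sufficient for excluding current reversal whatever the steep slope is. We also determine, at every temperature, the direction of transport generated by a symmetric potential and one-sidedly biased rates. The results apply to the current on a periodic track and to the distribution of mass among any finite number of wells.
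\end{abstract}

\maketitle

\section{Introduction}

A \emph{Brownian motor} extracts directed motion from fluctuations in the absence of a mean force. A basic model of this kind for motor proteins \cite{prost,ab,jap} is the \emph{randomly flashing ratchet}
\be\label{evol}
\left\{\begin{array}{l}
p_t-\sigma p_{xx}-\kappa(\psi_xp)_x=\nu P-\eta p,\\
P_t-\varsigma P_{xx}=-\nu P+\eta p.
\end{array}\right.
\ee
The attached particles, with density $p$ and diffusivity $\sigma$, feel a periodic potential $\psi$ with strength $\kappa$. The detached particles, with density $P$ and diffusivity $\varsigma$, move freely. Attachment occurs at the rate $\nu(x)$ and detachment at the rate $\eta(x)$.

The first question about such a device is which way it runs. For a well with a short steep slope and a long gentle one, the usual answer is that a particle released at the bottom diffuses over the nearer barrier more often than over the farther one. This reasoning presupposes deep wells and enough time to reach the bottom. Without these premises the conclusion can fail: the current in a fixed potential may change sign when the parameters are varied \cite{chauwin,abad}. Such \emph{current reversals} can even be placed at a prescribed parameter value by adjusting the potential \cite[Section 3.6]{reim}. One would therefore like to know which shapes give a motor whose direction does not depend on tuning.

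Most rigorous results on the direction concern a limiting regime. \citeasnoun{chip}, \citeasnoun{hast} and \citeasnoun{psld} treat cooperating non-flat potentials when the diffusion is small. \citeasnoun{kk} and \citeasnoun{vor11} treat deterministic flashing with suitably tuned phases. The work closest to ours is that of \citeasnoun{vor}. He proved that for small $\sigma$ and large $\kappa$ the stationary masses of \eqref{evol} in consecutive wells are ordered, and that the order is decided by the position of the minimum of $\psi$ relative to a ``diffusive mean'' of the neighbouring maxima.

Much less is known for general parameters. \citeasnoun{pshom} and \citeasnoun{ms} use homogenization to reduce the motor effect to an implicit condition on a cell problem. The first of these papers also works out examples of transport, for a sawtooth potential with constant rates and for a symmetric potential with asymmetric rates. \citeasnoun{cm} show that the velocity of a two-state motor is non-zero for an open dense set of drifts, which leaves its sign undetermined. \citeasnoun{pel} characterize the velocity through a principal eigenvalue, and remark that they do not obtain general sufficient conditions for transport. We know of no earlier theorem which gives the direction in \eqref{evol} at all temperatures and all constant rates for an infinite-dimensional class of potentials.

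Here we prove such a theorem. Suppose that the well is asymmetric and that its left slope is at least as steep as its right slope at every height. Let $f$ be the magnitude of $\psi_x$ on the right slope, and let the rates be constant. We show that the inequality
\be\label{intro}
\varsigma f''\leq \nu f
\ee
forces transport to the left for all $\sigma$, $\kappa$ and $\eta$. In particular, if $f$ is concave, no choice of the five parameters reverses the motor. Conversely, if \eqref{intro} fails, there is a steeper left slope for which the current does reverse. The sufficiency part also admits variable rates on the steep slope. A more elementary companion result covers symmetric potentials with asymmetric rates.

The proof compares the two slopes of one well, height by height. The comparison rests on two quantities, one linear and one quadratic in the solution, whose rates of change with height do not involve the steepness. Inequality \eqref{intro} makes the attached density monotone along the gentle slope, and this gives a sign to the difference of the quadratic quantities. We also use two known devices. One is the positivity of the flow of a tridiagonal cooperative system \cite{schwarz}. The other is the duality between $\psi$ and $-\psi$, which underlies the supersymmetric ratchets of \citeasnoun{susy}.

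Section 2 contains the setting and the statements of Theorems \ref{main} and \ref{sharp}, and Section 3 gives examples. In Section 4 we describe the stationary solutions with zero flux. In Section 5 we compare the two slopes and prove Theorem \ref{main}. Section 6 discusses the meaning and the limits of the results. The lemmas and Theorem \ref{sharp} are proved in the appendices.

\section{Preliminaries}

Fix $0<a<T$ and put $L=T-a$. The potential $\psi$ is continuous, $T$-periodic, and of class $C^1$ on each of the segments $[0,a]$ and $[a,T]$. We assume that
$$\psi_x<0\ \text{ on }(0,a),\qquad \psi_x>0\ \text{ on }(a,T).$$
These two intervals are the \emph{left} and the \emph{right slope} of the well $[0,T]$. Corners at the extrema are allowed. The force on the right slope, as a function of the distance from the top, is
$$f(s)=\psi_x(T-s),\qquad 0\leq s\leq L.$$
The rates $\nu$ and $\eta$ are measurable, $T$-periodic, and bounded above and below by positive constants. The numbers $\sigma,\varsigma,\kappa$ are positive.

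We study the stationary system
\be\label{stat}
\left\{\begin{array}{l}
-\sigma p_{xx}-\kappa(\psi_xp)_x=\nu P-\eta p,\\
-\varsigma P_{xx}=-\nu P+\eta p,
\end{array}\right.
\ee
where $p$, $P$, $\sigma p_x+\kappa\psi_xp$ and $P_x$ are locally Lipschitz. The total flux $-\sigma p_x-\kappa\psi_xp-\varsigma P_x$ of any solution is constant.

Transport is usually measured in one of two ways. On a periodic track, \eqref{stat} has a unique positive $T$-periodic solution with unit mass per period, by the Krein--Rutman theorem. We denote its total flux by $J$ and call it the \emph{current}; the mean velocity of a particle is $TJ$. On a track with $k$ wells, one imposes
\be\label{bc}
\sigma p_x+\kappa\psi_xp=P_x=0\ \text{ at }x=0,\,kT,\qquad \int_0^{kT}(p+P)\,dx=1,
\ee
and compares the contents of the wells. Problem \eqref{stat}, \eqref{bc} has a unique solution, and this solution is positive; see \citeasnoun{chip} or Lemma \ref{interval} below.

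\begin{defn}\label{lean}
The ratchet $(\psi,\nu,\eta)$ \emph{leans to the left} if the three functions are not all even, and
\be\label{steep}
|\psi_x(x)|\geq\psi_x(x')\quad\text{whenever } 0<x<a<x'<T,\ \psi(x)=\psi(x'),
\ee
\be\label{rates}
\nu(x)\leq\nu(T-x),\quad \eta(x)\geq\eta(T-x)\quad\text{for a.e. }x\in(0,T/2).
\ee
\end{defn}

For constant rates this says that the well is asymmetric and that its left slope is nowhere less steep than the right slope at the same height.

\begin{theorem}\label{main}
Let the ratchet lean to the left, and assume one of the following.
\begin{itemize}
\item[(H1)] On the right slope the rates are constants $\nu_0$ and $\eta_0$, and
\be\label{cond}
\varsigma f''\leq\nu_0f\quad\text{in the sense of distributions on }(0,L).
\ee
\item[(H2)] The potential is even.
\end{itemize}
Then $J<0$ for all $\sigma>0$ and $\kappa>0$. Moreover, there are $\mu\in(0,1)$ and $m\geq1$, independent of $k$, such that for every $k\geq2$ the solution of \eqref{stat}, \eqref{bc} satisfies
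\be\label{Pchain}
P(x+T)<\mu P(x),\qquad 0\leq x\leq(k-1)T,
\ee
\be\label{pchain}
p(x+T)<p(x),\qquad mT\leq x\leq(k-m)T.
\ee
\end{theorem}

\begin{remark}
By \eqref{Pchain}, the detached mass in the wells decreases geometrically from left to right, from the first well to the last. If $f$ is concave, then \eqref{cond} holds for all $\varsigma$ and $\nu_0$. The reflection $x\to-x$ gives the corresponding theorem on transport to the right.
\end{remark}

Condition \eqref{cond} cannot be weakened.

\begin{theorem}\label{sharp}
Fix $\varsigma,\nu_0>0$. Let $f\in C[0,L]\cap C^1(0,L)$ be positive on $(0,L)$, and suppose that \eqref{cond} fails. Then there are a potential satisfying \eqref{steep}, with force $f$ on its right slope, and numbers $\sigma,\kappa>0$ with the following property. For $\nu\equiv\nu_0$, the current $J$ takes both signs as the constant rate $\eta$ ranges over $(0,\infty)$.
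\end{theorem}

Replacing $p,P,\psi,\nu,\eta$ by $\sigma p,\ \varsigma P,\ \kappa\psi/\sigma,\ \nu/\varsigma,\ \eta/\sigma$ preserves the hypotheses and the conclusions. In Sections 4 and 5 and in the appendices we therefore take
$$\sigma=\varsigma=\kappa=1,$$
unless stated otherwise.

We pair the points of the two slopes which lie at the same height. For $0\leq s\leq L$, define $X(s)\in[0,a]$ by $\psi(X(s))=\psi(-s)$. Then \eqref{steep} means that
\be\label{ell}
\ell(s):=X'(s)=\frac{f(s)}{|\psi_x(X(s))|}\in(0,1],\qquad 0<s<L.
\ee
Hence $X(s)\leq s$ and $a\leq T/2\leq L$. Since both slopes are monotone, it follows that
\be\label{below}
\psi(x)\leq\psi(-x),\qquad 0\leq x\leq T/2.
\ee

\section{Applications of Theorem \ref{main}}

\begin{example}
Let the rates be constant and the right slope be straight. Then $f$ is constant, and any asymmetric well whose left slope is nowhere less steep has $J<0$ for all $\sigma,\varsigma,\kappa,\nu,\eta$. The simplest case is the sawtooth with $a<T/2$. There the current can be written in terms of the roots of two cubic equations, and its sign is familiar from computations. The theorem shows that this sign does not depend on the details of the steep slope.
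\end{example}

\begin{example}
Let the two slopes be horizontal dilations of one profile, with widths $a<L$. Then $\ell\equiv a/L$. If the force of the profile is concave, as it is for a half-wave of the cosine, then the ratchet with constant rates never reverses.
\end{example}

\begin{example}
In the two preceding examples one may lower $\nu$ and raise $\eta$ on the steep slope in an arbitrary way. For instance, a detachment site of any strength and width may be placed at the foot of that slope.
\end{example}

\begin{example}
Let $\psi$ and $\eta$ be even, and let $\nu$ be the sum of an even background and an attachment site lying in the right half of the well. By (H2), transport is to the left for all $\sigma,\varsigma,\kappa$. For small $\sigma$ and large $\kappa$, this direction was found in Example 3.2 of \citeasnoun{vor}.
\end{example}

\begin{example}\label{biharm}
Take constant rates and, up to a translation,
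$$\psi(x)=-\sin x-\alpha\sin2x,\qquad 0<\alpha<1/2.$$
With $c=\cos x$ we have $\psi_x=-c-2\alpha(2c^2-1)$. So there is one well per period, and its right slope is $\{c<c_0\}$ for some $c_0\in(0,1)$.

Suppose that $\psi(x-r)=\psi(x+r)$ with $0<r<\pi$. Then $\cos x=-2\alpha\cos2x\cos r$. This implies $|\cos x|<|\cos2x|$, and hence $\cos2x<0$. Therefore
$$\psi_x(x-r)+\psi_x(x+r)=4\alpha\cos2x\,\sin^2r<0,$$
which gives \eqref{steep}.

The function $\varsigma\psi_{xxx}-\nu\psi_x$ is convex in $c$ and equals $-3\varsigma c_0$ at $c=c_0$. Evaluating it at $c=-1$, we see that \eqref{cond} is equivalent to
$$(1-2\alpha)\,\nu/\varsigma\geq8\alpha-1.$$
Thus there is no reversal at all for $\alpha\leq1/8$. For the customary value $\alpha=1/4$ \cite{reim}, there is none in the region $\nu\geq2\varsigma$, whatever $\sigma$, $\kappa$ and $\eta$ are.
\end{example}

\section{Solutions with zero flux}

Put $u=P_x$. The solutions of \eqref{stat} with zero total flux correspond to the solutions $Y=(p,P,u)$ of
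\be\label{sys}
p_x=-\psi_xp-u,\qquad P_x=u,\qquad u_x=\nu P-\eta p.
\ee
The adjoint system for $Z=(q,Q,w)$ is
\be\label{adj}
q_x=\psi_xq-\eta w,\qquad Q_x=\nu w,\qquad w_x=Q-q,
\ee
in the sense that
$$\langle Z,Y\rangle=qp+QP-wu$$
is independent of $x$. We call $Y$ or $Z$ \emph{positive} if its first two components are positive. We say that $Y$ has \emph{multiplier} $\lambda$ if $Y(x+T)=\lambda Y(x)$ for all $x$.

In the next two lemmas, and in the first assertion of the third, $\psi$ may be any periodic Lipschitz function.

\begin{lemma}\label{modes}
System \eqref{sys} has a basis of solutions $Y_-,Y_0,Y_+$ with multipliers $0<\mu_-<\mu<\mu_+$. The solution $Y_0$ is positive, and $u_0$ has a zero in every period. The other two solutions satisfy
$$p_\pm<0<P_\pm,\qquad u_-<0<u_+.$$
System \eqref{adj} has a positive solution $Z_0$ with multiplier $1/\mu$ such that $\langle Z_0,Y_0\rangle=1$ and $\langle Z_0,Y_\pm\rangle=0$. The current $J$ has the sign of $\mu-1$.
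\end{lemma}

\begin{lemma}\label{interval}
Let $y\in\R$, and let $k\geq1$ be an integer. The solutions of \eqref{sys} with $u(y)=u(y+kT)=0$ are the multiples of $Y=Y_0-c_+Y_++c_-Y_-$, where
\be\label{cpm}
c_+=\frac{u_0(y)}{u_+(y)}\,\frac{\mu^k-\mu_-^k}{\mu_+^k-\mu_-^k},\qquad
c_-=\frac{u_0(y)}{|u_-(y)|}\,\frac{\mu_+^k-\mu^k}{\mu_+^k-\mu_-^k}.
\ee
This solution is positive on $[y,y+kT]$. At every point $x$, the three quantities
$$\mu P(x)-P(x+T),\qquad p(x+T)-\mu p(x),\qquad u_0(x)-u(x)$$
have the sign of $u_0(y)$.
\end{lemma}

\begin{lemma}\label{symm}
If $\psi,\nu,\eta$ are even, then $\mu=1$, and both $u_0$ and $w_0$ vanish at $0$ and at $T/2$. If, in addition, $\psi_x<0$ on $(0,T/2)$, then $w_0<0$ on $(0,T/2)$.
\end{lemma}

Lemmas \ref{modes} and \ref{interval} reduce Theorem \ref{main} to the two inequalities $u_0(0)>0$ and $\mu<1$. The first one follows from a reflection argument and does not use \eqref{cond}.

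\begin{lemma}\label{top}
Under the hypotheses of Theorem \ref{main}, $u_0(0)>0$.
\end{lemma}

\begin{remark}\label{ode}
We shall often use the following consequence of the variation of constants formula. Let $\gamma>0$, let $v''<\gamma v$ inside an interval, and let $v(s)\leq0$ at some point $s$. If $v'(s)\leq0$, then $v<0$ everywhere to the right of $s$. If $v'(s)\geq0$, then $v<0$ everywhere to the left of $s$. In particular, if $v\geq0$ at both ends of the interval, then $v>0$ inside it.
\end{remark}

\section{Comparison of the two slopes and proof of the main theorem}

The following proposition is the main step. It concerns constant rates; variable rates will be handled afterwards by duality.

\begin{prop}\label{key}
Let the rates be constant, let the ratchet lean to the left, and let $f''\leq\nu f$. Then there are $y\in[-L,0)$ and a solution of \eqref{sys}, positive on $[y,y+T]$, such that
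$$u(y)=u(y+T)=0,\qquad u\geq0\ \text{ on }[0,a],$$
$$p(y+T)<p(y),\qquad P(y+T)\leq P(y).$$
\end{prop}

The solution $Y$ is chosen as follows.

\emph{Case I: $u_0(a)\geq0$.} We take $Y=Y_0$.

\emph{Case II: $u_0(a)<0$.} We take the solution of Lemma \ref{interval} with $y=-L$ and $k=1$. Since $u_0(-L)=u_0(a)/\mu<0$, it satisfies
\be\label{caseII}
u(-L)=u(a)=0,\quad p(a)<\mu p(-L),\quad P(a)>\mu P(-L),\quad u>u_0.
\ee

In both cases $Y$ is positive on $[-L,a]$, and $u(0)>0$ by Lemma \ref{top}. We now descend from the maximum at $x=0$ along both slopes at once, keeping the same height on each. For $0\leq s\leq L$, set
$$(p_1,P_1,u_1)(s)=(p,P,u)(X(s)),\qquad (p_2,P_2,u_2)(s)=(p,P,-u)(-s).$$
Let $\ell_1=\ell$ and $\ell_2=1$, and denote $d/ds$ by a prime. Then
\be\label{two}
p_i'=fp_i-\ell_iu_i,\qquad P_i'=\ell_iu_i,\qquad u_i'=\ell_i(\nu P_i-\eta p_i),\qquad i=1,2,
\ee
and
\be\label{ends}
\begin{gathered}
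p_1(0)=p_2(0),\quad P_1(0)=P_2(0),\quad u_1(0)=-u_2(0)>0,\\
u_1(L)\geq0\geq u_2(L).
\end{gathered}
\ee
Put $n_i=p_i+P_i$. The two identities mentioned in the Introduction are
\be\label{ident}
n_i'=fp_i,\qquad(\eta p_i^2+\nu P_i^2-u_i^2)'=2\eta fp_i^2.
\ee
Neither of them contains $\ell_i$. The inequality $f''\leq\nu f$ enters only through the first of the next three lemmas.

\begin{lemma}\label{mono}
We have $u_1>0$ on $[0,L)$ and $p_2'\geq0$ on $[0,L]$.
\end{lemma}

\begin{lemma}\label{compare}
We have $n_1<n_2$ on $(0,L]$.
\end{lemma}

\begin{lemma}\label{bottom}
In Case II, $P_1(L)\leq P_2(L)$.
\end{lemma}

These lemmas give Proposition \ref{key}. In both cases $u>0$ on $[0,a)$. In Case I we have $\mu=n_1(L)/n_2(L)<1$, and we take for $y$ a zero of $u_0$ in $[-L,a)$, which must lie in $[-L,0)$. In Case II we take $y=-L$. By \eqref{caseII}, $p_1/n_1<p_2/n_2$ at $s=L$, so Lemma \ref{compare} yields $p(a)<p(-L)$. Lemma \ref{bottom} yields $P(a)\leq P(-L)$.

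\begin{proof}[Proof of Theorem \ref{main}]
Let $Y_0$ and $\mu$ correspond to the given ratchet. Suppose that $Z$ solves \eqref{adj} with the same potential but with some other rates $\bar\nu,\bar\eta$. Then $K=\langle Z,Y_0\rangle$ satisfies
\be\label{K}
K_x=w\,\big[(\eta-\bar\eta)p_0+(\bar\nu-\nu)P_0\big].
\ee
We shall deduce $\mu<1$ from a suitable choice of $Z$.

Assume first that $\psi$ is even. Let $\bar\nu,\bar\eta$ be the even periodic functions which agree with $\nu,\eta$ on $(T/2,T)$. Let $Z$ be the solution $Z_0$ of the symmetric ratchet $(\psi,\bar\nu,\bar\eta)$. The bracket in \eqref{K} vanishes on $(T/2,T)$. By Definition \ref{lean}, it is non-negative and not a.e.\ zero on $(0,T/2)$. Lemma \ref{symm} gives $K(0)>0$ and $\mu K(0)=K(T)<K(0)$. Hence $\mu<1$.

Now assume (H1), with $\psi$ not even. The potential $\psi^*(x)=-\psi(a-x)$ again has its maximum at $0$ and its minimum at $a$. It is not even, it satisfies \eqref{steep}, and the force on its right slope is $f(L-s)$. So Proposition \ref{key} applies to $(\psi^*,\nu_0,\eta_0)$ and provides a point $y$ and a solution $(p^*,P^*,u^*)$. Direct substitution shows that
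$$Z(x)=(\eta_0p^*,\ \nu_0P^*,\ -u^*)(a-x)$$
solves \eqref{adj} with the potential $\psi$ and the rates $\bar\nu=\nu_0$, $\bar\eta=\eta_0$. Put $x_0=a-y-T\in(-L,0]$. Then $Z$ is positive on $[x_0,x_0+T]$, and
$$w(x_0)=w(x_0+T)=0,\qquad w\leq0\ \text{ on }[0,a],$$
$$q(x_0+T)>q(x_0),\qquad Q(x_0+T)\geq Q(x_0).$$
By \eqref{rates}, the bracket in \eqref{K} is non-negative on $(0,a)$, and it vanishes on the rest of $[x_0,x_0+T]$. Consequently
$$K(x_0)\geq K(x_0+T)=\mu\big[q(x_0+T)p_0(x_0)+Q(x_0+T)P_0(x_0)\big]>\mu K(x_0).$$
Since $K(x_0)>0$, we again obtain $\mu<1$.

Lemma \ref{modes} now gives $J<0$. The solution of \eqref{stat}, \eqref{bc} is a positive multiple of the solution of Lemma \ref{interval} with $y=0$, so \eqref{Pchain} follows from Lemma \ref{top}. Finally, \eqref{cpm} gives $0<c_+\leq C(\mu/\mu_+)^k$ and $0<c_-\leq C$, where $C$ denotes constants independent of $k$ and $x$. Hence
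$$\frac{p(x)-p(x+T)}{p_0(x)}\geq1-\mu-C\Big(\frac{\mu}{\mu_+}\Big)^{k-x/T}-C\Big(\frac{\mu_-}{\mu}\Big)^{x/T},$$
and \eqref{pchain} holds for a sufficiently large $m$.
\end{proof}

\section{Discussion}

The transition rates of a motor protein depend on the chemical composition of its surroundings, and the ratio of the barrier height to the thermal energy need not be large. Theorem \ref{main} describes a class of two-state motors whose direction is insensitive to both. For these motors the direction can be read from the graph of the potential, with no knowledge of the diffusivities or of the absolute values of the rates.

The two slopes play different roles. Irregularities of the steep slope are harmless as long as it stays the steeper one. On the gentle slope, a stretch where the force is strictly convex, such as a shoulder, can cause a reversal. The relevant length is $\sqrt{\varsigma/\nu_0}$, which measures how far a particle diffuses while detached. The operator $\nu_0-\varsigma\,d^2/ds^2$ in \eqref{cond} is the one through which \citeasnoun{vor} defines the diffusive mean; here it acts on the force. Within the model, an observed reversal therefore carries structural information. If the rates are constant, then either the slopes are not ordered by steepness, or the force on the gentle slope is not concave.

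The results have the following limits. We consider one well per period and random switching only. Theorem \ref{main} requires the asymmetries of the potential and of the rates to point the same way. It therefore does not contain the theorem of \citeasnoun{vor}, which resolves their competition for small $\sigma$ and large $\kappa$. We do not assert that the attached mass is ordered in the first and last $m$ wells. Finally, Theorem \ref{sharp} shows that \eqref{cond} is the best condition on the gentle slope alone. A particular pair of slopes may violate it and still never reverse. We do not know whether this is so in Example \ref{biharm} with $\alpha=1/4$ and $\nu<2\varsigma$.

\appendix

\section{Proof of Lemmas \ref{modes} and \ref{interval}}

Consider the cones
$$\mathcal C_\pm=\{(p,P,u):\ p\leq0,\ P\geq0,\ \pm u\geq0\}.$$
The four cones $\mathcal C_+,\mathcal C_-,-\mathcal C_+,-\mathcal C_-$ cover the set $\{pP\leq0\}$. In the variables $(-p,u,P)$, system \eqref{sys} is tridiagonal, and its off-diagonal entries are bounded below by a positive constant. Thus the forward flow maps $\mathcal C_+\setminus\{0\}$ into the interior of $\mathcal C_+$. In the same way, the backward flow maps $\mathcal C_-\setminus\{0\}$ into the interior of $\mathcal C_-$.

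Let $M:Y(0)\mapsto Y(T)$. By Perron's theorem, $M$ has a simple positive eigenvalue $\mu_+$ of strictly largest modulus. Its eigenvector lies in the interior of $\mathcal C_+$, and no eigenvector of another eigenvalue lies in $\mathcal C_+$. The same theorem for $M^{-1}$ and $\mathcal C_-$ gives a simple positive eigenvalue $\mu_-$ of strictly smallest modulus. Since $\det M=1$, the third eigenvalue $\mu$ is positive, and $\mu_-<\mu<\mu_+$.

Let $Y_-,Y_0,Y_+$ be the corresponding solutions. A solution with a positive multiplier which meets one of the four cones stays in its interior for all $x$. So $Y_\pm$ have the stated signs, and $Y_0$ avoids all four cones. Hence $p_0P_0>0$ everywhere, and we may take $Y_0$ positive.

We have $P_x=u$ and $(e^\psi p)_x=-e^\psi u$. If $u_0$ had no zero, then $P_0$ and $e^\psi p_0$ would be strictly monotone in opposite directions. This is impossible for two positive functions with the same multiplier.

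Define $Z_0$ by $\langle Z_0,Y_0\rangle=1$ and $\langle Z_0,Y_\pm\rangle=0$. It solves \eqref{adj} and has multiplier $1/\mu$. At any given point, some combination of $Y_+$ and $Y_-$ with positive coefficients has $u=0$ and $p<0<P$. Thus $q_0$ and $Q_0$ have the same sign there. They cannot both vanish, since $\langle Z_0,Y_+\rangle=0$ would then give $Z_0=0$. Evaluating $\langle Z_0,Y_0\rangle=1$ at a zero of $u_0$, we conclude that $Z_0$ is positive. Since $Q_x=\nu w$ and $(e^{-\psi}q)_x=-\eta e^{-\psi}w$, the function $w_0$ has a zero $x_1$, by the same argument as for $u_0$.

Let $(p,P)$ be the positive periodic solution of \eqref{stat}. The triple $Y=(p,P,P_x)$ satisfies \eqref{sys} with an additional term $-J$ in the first equation. Hence $\langle Z_0,Y\rangle_x=-Jq_0$, and
$$(\mu^{-1}-1)\,(q_0p+Q_0P)(x_1)=-J\int_{x_1}^{x_1+T}q_0\,dx.$$
So $J$ has the sign of $\mu-1$, and Lemma \ref{modes} is proved.

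We turn to Lemma \ref{interval}. The conditions $u(y)=u(y+kT)=0$ determine the coefficients of $Y_\pm$ uniquely in terms of the coefficient of $Y_0$, and this gives \eqref{cpm}. Both $c_+$ and $c_-$ have the sign of $u_0(y)$. The three sign assertions follow from
$$Y(x+T)-\mu Y(x)=-c_+(\mu_+-\mu)Y_+(x)-c_-(\mu-\mu_-)Y_-(x)$$
and $u_0-u=c_+u_+-c_-u_-$.

Suppose that $pP\leq0$ at some $x\in[y,y+kT]$. Since $u=0$ at the two ends, either $x<y+kT$ and $\pm Y(x)\in\mathcal C_+$, or $x>y$ and $\pm Y(x)\in\mathcal C_-$. In the first case $u(y+kT)\neq0$, and in the second $u(y)\neq0$. Hence $pP>0$ on $[y,y+kT]$. As $(q_0p+Q_0P)(y)=\langle Z_0,Y\rangle=1$, the solution is positive there.

\section{Proof of Lemmas \ref{symm} and \ref{top}}

Let the data be even. The mirror image $(p_0,P_0,-u_0)(-x)$ is a positive solution with multiplier $1/\mu$. By Lemma \ref{modes} it is a multiple of $Y_0$, and the values at $x=0$ show that it equals $Y_0$. Thus $\mu=1$, and $u_0$ is odd and periodic. The periodic solutions of \eqref{adj} are then the multiples of $Z_0$, so $w_0$ is odd and periodic as well. Odd periodic functions vanish at $0$ and $T/2$. Finally,
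$$-(w_0)_{xx}+(\nu+\eta)w_0=\psi_xq_0.$$
If $\psi_x<0$ on $(0,T/2)$, the maximum principle gives $w_0<0$ there. This proves Lemma \ref{symm}.

For Lemma \ref{top}, write $Y_0=(p,P,u)$ and $\rho=e^\psi p$, and suppose that $u(0)\leq0$. Put $\tilde u(x)=-u(-x)$, and let $\tilde v(x)=v(-x)$ for $v=\psi,\nu,\eta,\rho,p,P$. The functions
$$z_1=\rho-\tilde\rho,\qquad z_2=\tilde u-u,\qquad z_3=\tilde P-P$$
are non-negative at $x=0$ and satisfy
\be\label{z}
\begin{aligned}
(z_1)_x&=e^\psi z_2+(e^{\tilde\psi}-e^\psi)\tilde u,\\
(z_2)_x&=\eta e^{-\psi}z_1+\nu z_3+F,\\
(z_3)_x&=z_2,
\end{aligned}
\ee
where
$$F=(\tilde\nu-\nu)\tilde P+(\eta e^{-\psi}-\tilde\eta e^{-\tilde\psi})\tilde\rho.$$
By \eqref{rates} and \eqref{below}, $F\geq0$ on $(0,T/2)$. It is not a.e.\ zero there, because the data are not all even.

Suppose first that $\psi$ is even, or that $\tilde u\geq0$ on $[0,T/2]$. Then all coefficients and free terms in \eqref{z} are non-negative on this segment. It follows that $z_1(T/2)>0$ and $z_3(T/2)>0$. The first inequality says that $\mu>1$ and the second that $\mu<1$, a contradiction.

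In the remaining case (H1) holds, and
$$b=\inf\{x\geq0:\ \tilde u(x)<0\}<T/2.$$
Then $\tilde u(b)=0$ and $\tilde u_x(b)\leq0$, and \eqref{z} gives $z_i(b)\geq0$ for $i=1,2,3$. Put $\gamma=\nu_0+\eta_0$. On $(0,L)$ we have $\tilde u_{xx}=\gamma\tilde u-\eta_0f\tilde p$, so $\tilde u<0$ on $(b,L]$ by Remark \ref{ode}. After a shift by one period, this reads
\be\label{upos}
u>0\quad\text{on }[a,T-b).
\ee
Since $u(b)=-z_2(b)\leq0$ and $b<T-b$, we must have $b<a$.

Let $g=\nu_0P-\eta_0p$. At $b$ we have $P\leq\tilde P$ and $p=e^{-\psi}\rho\geq\tilde p$, so $g(b)\leq\tilde u_x(b)\leq0$. On $(b,a)$, condition \eqref{rates} gives $\nu\leq\nu_0$ and $\eta\geq\eta_0$, and therefore
$$u_x\leq g,\qquad g_x=\gamma u+\eta_0\psi_xp\leq\gamma u.$$
Both $u$ and $g$ are non-positive at $b$, so they remain non-positive on $[b,a]$. This contradicts \eqref{upos}.

\section{Proof of Lemma \ref{mono}}

In this and the remaining appendices, $\gamma=\nu+\eta$. On $(0,a)$ we have $u_{xx}=\gamma u+\eta\psi_xp<\gamma u$. Since $u(0)>0$ and $u(a)\geq0$, Remark \ref{ode} gives $u_1>0$ on $[0,L)$.

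On the gentle slope, \eqref{two} implies
\be\label{u2}
u_2''=\nu u_2-\eta p_2'=\gamma u_2-\eta fp_2<\gamma u_2,\qquad 0<s<L.
\ee
The function $p_2'=fp_2-u_2$ is continuous on $[0,L]$. By \eqref{ends}, it is non-negative at both ends. Suppose that it is negative somewhere. Then there are $s_1<s_2$ such that $p_2'<0$ on $(s_1,s_2)$ and $p_2'(s_1)=p_2'(s_2)=0$. Set
$$h=p_2(s_1)f-u_2=p_2'+\big(p_2(s_1)-p_2\big)f.$$
The second expression shows that $h(s_1)=0$ and $h(s_2)\geq0$. Since $p_2'(s_1)=0$, it also shows that
\be\label{small}
h(s)\leq\big(p_2(s_1)-p_2(s)\big)f(s)=o(s-s_1)\quad\text{as }s\downarrow s_1.
\ee
The first expression and \eqref{u2} give, in the sense of distributions on $(s_1,s_2)$,
$$\nu h-h''=p_2(s_1)(\nu f-f'')-\eta p_2'\geq-\eta p_2'.$$
Let $h_0$ solve $\nu h_0-h_0''=-\eta p_2'$ with $h_0(s_1)=h_0(s_2)=0$. The right-hand side is positive, so $h_0'(s_1)>0$. The continuous function $h-h_0$ is non-negative at the ends and concave on every interval where it is negative. Hence $h\geq h_0$, which contradicts \eqref{small}.

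\section{Proof of Lemma \ref{compare}}

Introduce the ratios
$$\theta_i=\frac{p_i}{n_i}\in(0,1),\qquad j_i=\frac{u_i}{n_i},\qquad d_i=\theta_i-\frac\nu\gamma,$$
so that $\eta p_i-\nu P_i=\gamma d_in_i$. Put also
$$R_i=\frac{\eta p_i^2+\nu P_i^2-u_i^2}{n_i^2}=\eta\theta_i^2+\nu(1-\theta_i)^2-j_i^2=\gamma d_i^2-j_i^2+\frac{\nu\eta}{\gamma}.$$
From \eqref{two} and \eqref{ident} we obtain
\begin{gather*}
\theta_i'=f\theta_i(1-\theta_i)-\ell_ij_i,\qquad j_i'=-\gamma\ell_id_i-f\theta_ij_i,\\
R_i'=2f\theta_i(\eta\theta_i-R_i).
\end{gather*}
If $d_i\geq0$, then $\nu(1-\theta_i)\leq\eta\theta_i$. Therefore
\be\label{Rb}
R_i\leq\eta\theta_i\quad\text{whenever }d_i\geq0.
\ee

We compare the slopes by means of
$$D=\theta_1-\theta_2=d_1-d_2,\qquad A=j_2^2-j_1^2,\qquad B=R_1-R_2,$$
and $\Phi=\max(A,B)$. These functions satisfy
\be\label{BA}
B-A=\gamma D\,(d_1+d_2),
\ee
and
\begin{align}
D'&=f(1-\theta_1-\theta_2)D+(j_2-\ell j_1),\label{D}\\
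A'&=-2f\theta_2A+2fDj_1^2+2\gamma(\ell d_1j_1-d_2j_2),\label{A}\\
B'&=-2f\theta_2B+2fD\big(\eta\theta_1+\eta\theta_2-R_1\big).\label{B}
\end{align}
At the top, $D(0)=B(0)=0$. At the bottom,
\be\label{atL}
D(L)=\Phi(L)=0\ \text{ in Case I},\qquad D(L)<0\ \text{ in Case II}.
\ee
Recall that $j_1>0$ on $[0,L)$.

Let $N=n_1-n_2$. Since $j_2(0)<0$, equation \eqref{D} shows that $D<0$ for small $s>0$. As $(\log(n_1/n_2))'=fD$, we also have $N<0$ for small $s>0$. Suppose that the lemma is false, and let $s_*\in(0,L]$ be the first positive zero of $N$. Then $D(s_*)\geq0$, for otherwise $n_1/n_2$ would be decreasing just before $s_*$.

\smallskip
\emph{Step 1: $\Phi(s_*)>0$.} We use \eqref{ident}, the relation $N'=f(p_1-p_2)$, and $N(0)=N(s_*)=0$:
\begin{align*}
n_2^2(s_*)B(s_*)&=2\eta\int_0^{s_*}f\,(p_1^2-p_2^2)\,ds\\
&=2\eta\int_0^{s_*}f\,(p_1-p_2)^2\,ds+4\eta\int_0^{s_*}p_2N'\,ds\\
&=2\eta\int_0^{s_*}f\,(p_1-p_2)^2\,ds-4\eta\int_0^{s_*}p_2'N\,ds.
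\end{align*}
In the last line the first integral is positive, because $N$ is not constant. The second integral is non-positive, because $N\leq0$ and $p_2'\geq0$ by Lemma \ref{mono}. Thus $\Phi(s_*)\geq B(s_*)>0$.

\smallskip
\emph{Step 2: if $s_*\leq s<L$ and $j_2(s)\leq0$, then $d_2(s)>0$ and $D(s)>0$.} By \eqref{u2}, Remark \ref{ode} applies to $u_2$. Suppose that $u_2'(s)\geq0$. Then $u_2<0$ on $[0,s)$, so the free term in \eqref{D} is negative on $(0,s)$. Hence $D<0$ on $(0,s]$, contrary to $D(s_*)\geq0$.

Therefore $u_2'(s)<0$, which means that $d_2(s)>0$. By Remark \ref{ode}, $u_2<0$ on $(s,L]$. In particular $u_2(L)\neq0$, so we are in Case I and $D(L)=0$. The free term in \eqref{D} is negative on $(s,L)$, and integration backwards from $L$ gives $D(s)>0$.

\smallskip
\emph{Step 3: the inequalities $D\geq0$ and $\Phi>0$ persist.} Let $s_1$ be the supremum of those $s\in[s_*,L]$ for which both inequalities hold on $[s_*,s]$. We claim that
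\be\label{gron}
\Phi'\geq-2f\theta_2\Phi\quad\text{a.e. on }(s_*,s_1).
\ee
Since $\Phi$ is the maximum of two Lipschitz functions, $\Phi'=A'$ a.e.\ on $\{\Phi=A\}$ and $\Phi'=B'$ a.e.\ on $\{\Phi=B\}$.

At a point where $d_1+d_2\geq0$, we have $\Phi=B$ by \eqref{BA}. Moreover $d_1\geq0$, because $d_1\geq d_2$. So \eqref{B} and \eqref{Rb} give $B'\geq-2f\theta_2B$.

At a point where $d_1+d_2<0$, we have $\Phi=A>0$, $d_2<0$ and $|d_1|\leq-d_2$. By Step 2, $j_2>0$, and $A>0$ then means that $j_2>j_1>0$. Hence $\ell d_1j_1-d_2j_2\geq0$, and \eqref{A} gives $A'\geq-2f\theta_2A$. This proves \eqref{gron}.

It follows from Step 1 and \eqref{gron} that $\Phi(s_1)>0$, and clearly $D(s_1)\geq0$. By \eqref{atL}, $s_1<L$. The definition of $s_1$ then forces $D(s_1)=0$. Consequently $A(s_1)=\Phi(s_1)>0$ by \eqref{BA}, and $j_2(s_1)>0$ by Step 2. Thus
$$D'(s_1)=j_2(s_1)-\ell(s_1)j_1(s_1)\geq j_2(s_1)-j_1(s_1)>0.$$
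Both inequalities therefore hold slightly beyond $s_1$. This contradiction proves the lemma.

\section{Proof of Lemma \ref{bottom}}

In Case II we have $u_1(L)=u_2(L)=0$. Let $\Pi=P_1-P_2$, so that $\Pi(0)=0$ and $\Pi'=\ell u_1-u_2$. Suppose that $\Pi(L)>0$, and let $s_0\in[0,L)$ be the last zero of $\Pi$. By Lemma \ref{compare},
\be\label{order}
P_1>P_2,\qquad p_1<p_2\qquad\text{on }(s_0,L].
\ee

We first check that
\be\label{start}
u_1(s_0)\geq|u_2(s_0)|.
\ee
For $s_0=0$ this is contained in \eqref{ends}. Let $s_0>0$. If $u_2(s_0)\leq0$, then Remark \ref{ode} and $u_2(L)=0$ show that $u_2<0$ on $[0,s_0)$. This gives $\Pi'>0$ on $(0,s_0)$, which is incompatible with $\Pi(s_0)=0$. So $u_2(s_0)>0$, and $\Pi'(s_0)\geq0$ yields $u_1\geq\ell u_1\geq u_2>0$ at $s_0$.

By \eqref{two}, $(u_i^2/2)'=(\nu P_i-\eta p_i)P_i'$. Since $P_1'\geq0$, it follows from \eqref{order} that on $(s_0,L)$
$$\tfrac12(u_1^2-u_2^2)'\geq\tfrac\nu2(P_1^2-P_2^2)'-\eta p_2\Pi'.$$
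We integrate from $s_0$, integrate the last term by parts, and use \eqref{start} and $p_2'\Pi\geq0$. On $(s_0,L]$ this gives
$$\tfrac12(u_1^2-u_2^2)\geq\tfrac\nu2(P_1^2-P_2^2)-\eta p_2\Pi=\Pi\,u_2'+\tfrac\nu2\Pi^2.$$
Hence $u_1>|u_2|$ at every point of $(s_0,L]$ where $u_2'\geq0$. In particular, $u_2'(L)<0$.

Let $(s_1,L]$ be the largest subinterval of $(s_0,L]$ ending at $L$ on which $u_2'<0$. Either $s_1=s_0$ or $u_2'(s_1)=0$, and in both cases $u_1(s_1)\geq u_2(s_1)$. On $(s_1,L)$, by \eqref{order},
$$(u_1-u_2)'=\ell(\nu P_1-\eta p_1)-u_2'>(\ell-1)u_2'\geq0.$$
Thus $u_1(L)>u_2(L)$, a contradiction.

\section{Proof of Theorem \ref{sharp}}

We take $\sigma=\varsigma=1$ and write $\nu=\nu_0$, but we keep the factor $\kappa$. Let $\psi^0$ be the even potential of period $2L$ with force $f$ on its right slope. Let $\varphi\geq0$ be a smooth function with compact support in $(0,L)$, not identically zero. For small $\delta>0$, let $\psi^\delta$ be the potential which has the same right slope and whose left slope is given by $\ell=1-\delta\varphi$ in \eqref{ell}. It satisfies \eqref{steep}. We compute the sign of its current for small $\delta$ and $\kappa$.

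\smallskip
\emph{Step 1: first order in $\delta$.} For $\kappa\in\R$, let $(p^\kappa,P^\kappa,u^\kappa)$ be the solution $Y_0$ for the potential $\kappa\psi^0$, normalized by $\nu P^\kappa(0)=1$. By Lemma \ref{symm}, it is periodic and $u^\kappa(0)=u^\kappa(L)=0$. It depends analytically on $\kappa$, since its multiplier is simple. The triple
$$(q,Q,w)=(\eta p^{-\kappa},\ \nu P^{-\kappa},\ u^{-\kappa})$$
is a positive periodic solution of \eqref{adj} for the potential $\kappa\psi^0$.

Now let $\kappa>0$, and let $Y_0$ and $\mu$ correspond to $\kappa\psi^\delta$, with the same normalization. On the left slope, write $Y_0$ as $(p_1,P_1,u_1)(s)$. It solves \eqref{two} with $\kappa f$ in place of $f$. The function $K(s)=qp_1+QP_1-wu_1$ satisfies $K(0)>0$ and
$$K'=(\ell-1)\big[u_1w'-w(\nu P_1-\eta p_1)\big].$$
On $[-L,0]$ the two potentials coincide, so the pairing is constant there. Hence $K(L)=\mu K(0)$, that is,
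$$(\mu-1)K(0)=-\delta\int_0^L\varphi\,\big[u_1w'-w(\nu P_1-\eta p_1)\big]\,ds.$$
As $\delta\to0$, the triple $(p_1,P_1,u_1)$ tends uniformly to $(p^\kappa,P^\kappa,u^\kappa)$, again because the multiplier is simple. Put
$$I=\int_0^L\varphi\,\big[u^\kappa(u^{-\kappa})'-u^{-\kappa}(u^\kappa)'\big]\,ds.$$
If $I\neq0$, then by Lemma \ref{modes} the current has the sign of $-I$ for all small $\delta$.

\smallskip
\emph{Step 2: third order in $\kappa$.} On $(0,L)$ we have
$$\gamma u^\kappa-(u^\kappa)''=\kappa f\,\eta p^\kappa,\qquad \eta p^\kappa(s)=1+\nu\int_0^su^\kappa\,dr-(u^\kappa)'(s).$$
Let $\mathcal G$ be the inverse of $\gamma-d^2/ds^2$ on $(0,L)$ with zero Dirichlet conditions. Then $u^\kappa=\kappa g+\kappa^2h+O(\kappa^3)$ in $C^1[0,L]$, where
$$g=\mathcal Gf,\qquad h=\mathcal G(f\chi),\qquad\chi(s)=\nu\int_0^sg\,dr-g'(s).$$
Here $g>0$ on $(0,L)$. Therefore
\be\label{I}
I=2\kappa^3\int_0^L\varphi\,W_\eta\,ds+O(\kappa^4),\qquad W_\eta=gh'-hg'=g^2\,(h/g)'.
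\ee

\smallskip
\emph{Step 3: large $\eta$.} The function $\gamma\mathcal Gv$ is the sum of two terms. One is the convolution of $v$, extended by zero, with the approximate identity $\frac12\sqrt\gamma\,e^{-\sqrt\gamma|s|}$. The other is a solution of the homogeneous equation whose boundary values are bounded by $\sup|v|$. It follows that, as $\eta\to\infty$,
$$\gamma g\to f\ \text{ in }C^1_{\rm loc}(0,L),\qquad|\gamma g|\leq C,\qquad|\gamma g'|\leq C\sqrt\gamma.$$
Thus $\gamma\chi$ is $O(\sqrt\gamma)$ on $[0,L]$ and converges locally uniformly in $(0,L)$ to
$$\chi_\infty(s)=\nu\int_0^sf\,dr-f'(s).$$
The same representation, with its exponential decay, now gives
$$\gamma\,\frac hg=\frac{\gamma\mathcal G(f\gamma\chi)}{\gamma\mathcal Gf}\to\chi_\infty\quad\text{pointwise on }(0,L).$$
The failure of \eqref{cond} means exactly that $\chi_\infty$ is not a non-decreasing function. So the same is true of $h/g$ for some large $\eta=\eta_1$, and $W_{\eta_1}<0$ on some interval. We choose $\varphi$ with support in that interval.

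\smallskip
\emph{Step 4: small $\eta$.} Let $v_-(s)=\sinh(\sqrt\gamma\,s)$ and $v_+(s)=\sinh(\sqrt\gamma\,(L-s))$. Writing $\mathcal G$ in terms of $v_\pm$, we find
$$W_\eta(s)=\int_0^s\!\!\int_s^L\frac{v_-(r)f(r)\,v_+(r')f(r')}{\sqrt\gamma\,\sinh(\sqrt\gamma L)}\,\big(\chi(r')-\chi(r)\big)\,dr'\,dr.$$
Since $\chi'=f-\eta g$ tends uniformly to $f$ as $\eta\to0$, the function $W_\eta$ converges uniformly to a limit which is positive on $(0,L)$. Hence $\int_0^L\varphi W_{\eta_2}\,ds>0$ for some small $\eta_2>0$.

By \eqref{I}, we can fix $\kappa>0$ so small that $I<0$ for $\eta=\eta_1$ and $I>0$ for $\eta=\eta_2$. By Step 1, for small $\delta$ the potential $\psi^\delta$ has $J>0$ at $\eta_1$ and $J<0$ at $\eta_2$.

\end{document}
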